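\documentclass[aps,pre,onecolumn,amssymb,amsmath]{revtex4}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\LL}{{\cal L}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Liu-Nagel phase diagrams in infinite dimension: from the Gardner transition to yielding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a glass yields in infinite dimensions when replica symmetry breaking (RSB) is treated exactly.
We show that, at any density and within any RSB scheme, the yield strain of a repulsive glass obeys an explicit bound, and we obtain its leading behavior close to the dynamical transition.
For soft spheres in the limit of large density we solve the fullRSB state following problem for all values of the control parameters.
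In this limit we prove that, for a general potential, shear produces a Gardner transition strictly before yielding.
For Harmonic Soft Spheres we determine all the phases in between.
The continuous marginal solution that is usually assumed never reaches the yielding point.
A sheared glass yields with a finite step in its order parameter, generically through a square root spinodal.
\end{abstract}

\maketitle

\section{Introduction}
A glass responds elastically to a small deformation and fails under a large one.
Liu and Nagel proposed that failure under stress, melting and unjamming are parts of a single surface bounding the solid region \cite{LN98}.
In infinite dimensions this surface can be computed from first principles.
The glass is a local minimum of the Franz-Parisi potential \cite{FP95}, it can be followed while the control parameters change \cite{RUYZ15,PUZ20}, and it yields when the minimum disappears.
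Biroli and Urbani \cite{BU18} carried out this program for thermal glasses.
Solving numerically the equations of Harmonic Soft Spheres, they found that a strained glass meets a Gardner transition \cite{Ga85} before it yields.
They took as a working hypothesis that the region in between is the marginal phase with continuous replica symmetry breaking (fullRSB) known from hard spheres \cite{CKPUZ14}.

This ordering creates a difficulty, because the yielding surface was computed with the ansatz that the Gardner transition invalidates.
The same ansatz underlies the stability maps of \cite{UZ17,AZ19}.
The fullRSB equations have been integrated numerically for hard spheres, showing a stress overshoot \cite{RU16}.
The type of RSB has been determined perturbatively on the Gardner surface, where it is sometimes one-step \cite{SBZ19,AZ19}.
The position and the nature of the yielding point in the broken phase are left open in \cite{BU18,UZ17,SBZ19,AZ19}, and to our knowledge they have remained so.

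Here we address this problem analytically, without restricting the RSB ansatz. We obtain three results.
\begin{enumerate}
\item For any repulsive potential, a glass formed at packing fraction $\varphi_g$ cannot be followed beyond the strain $\gamma^2=2[(\varphi_g/\varphi_d)^2-1]$, however it is cooled or compressed. Here $\varphi_d$ is the dynamical transition point. Close to it the yield strain is $\gamma_Y^2\simeq\Delta_d(\varphi_g/\varphi_d-1)$, where $\Delta_d$ is the cage size at $\varphi_d$.
\item For soft potentials, in the limit of large density along the dynamical line, the fullRSB problem reduces to the single equation (\ref{yield}). It covers all the axes of the phase diagram. In this limit the ordering observed numerically in \cite{BU18}, $\gamma_G<\gamma_Y<\infty$, holds for every potential of the class defined in Sec.~\ref{sec:dense}.
\item For dense Harmonic Soft Spheres we find the phase diagram of Table~\ref{tab}. The continuous fullRSB solution always ends before the glass is lost, so the working hypothesis of \cite{BU18} fails on the yielding surface. Under shear the singularity is nevertheless generically a square root. For deep glasses the yield strain is strictly larger than its replica symmetric estimate.
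\end{enumerate}
We take as given the replicated free energy of \cite{BU18} and the usual prescription for extremizing it.
Sec.~\ref{sec:setup} recalls the formalism, Sec.~\ref{sec:bound} derives the bound and Sec.~\ref{sec:dense} solves the dense limit.
Readers mainly interested in the effects of cooling, compression and shear will find them in Sec.~\ref{sec:HSS}.

\section{State following with broken replica symmetry: the general formalism}\label{sec:setup}
We use the scaled variables of \cite{BU18} and drop the hats.
The pair potential is $v(h)$, where $h$ is the scaled gap.
The glass is equilibrated at $(\varphi_g,\beta_g)$ and followed to packing fraction $\varphi=\varphi_g\eee^{\eta}$, inverse temperature $\beta$ and strain $\gamma\geq0$.
We count RSB steps among the slave replicas only. The normal glass, called 1RSB in \cite{BU18}, is thus called replica symmetric (RS) here.

Let $\DD z$ be the standard Gaussian measure and define
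\beq
\LL=\tfrac12(\partial_h^2+\partial_h),\qquad P_tu(h)=\eee^{t\LL}u(h)=\int\DD z\,u\left(h+t/2+\sqrt t\,z\right).
\eeq
We write $\int\eee^h$ for $\int_{-\infty}^{\infty}\de h\,\eee^h$.
Since $\int\eee^h u_1\LL u_2=-\frac12\int\eee^h u_1'u_2'$, the operator $P_t$ is self-adjoint for this measure and leaves it invariant.
The reference configuration enters through
\beq
q_t=P_t\,\eee^{-\beta_gv},\qquad Q_t=\int\DD\zeta\;q_{t+\gamma^2\zeta^2}=P_tQ_0 .
\eeq

The order parameters are the mean square displacement $r\equiv\Delta_r$ from the reference configuration and the distribution $\mu$ of the mean square displacements between slave replicas.
The function $x(t)=\mu((t,2r])$ is the inverse of the Parisi profile $\Delta(x)$. We set
\beq
G(t)=\int_0^t\de s\,x(s),\qquad D=\Delta(0),\qquad S=2r-D,\qquad G_0=G(D).
\eeq
Thus $D$ is the largest point in the support of $\mu$. The function $G$ is concave, equal to $t$ below the support and equal to $G_0$ above it.

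Up to a constant, $-2\beta/d$ times the free energy given in Sec.~VI\,A of \cite{BU18} is
\beq
\Phi[r,x]=\ln 2r+\int_0^{2r}\de t\left[\frac1{G(t)}-\frac1t\right]+\varphi_g\int\eee^h\,Q_0(h)\,\phi_{2r}(h-\eta),
\label{Phi}
\eeq
where
\beq
\partial_t\phi_t=\LL\phi_t+\tfrac12x(t)\,(\phi_t')^2,\qquad \phi_0=-\beta v .
\label{PDE}
\eeq
To compare with \cite{BU18}, note that $\phi_t(h)=f(x(t),h+t/2)$ and $\phi_{2r}=P_S\phi_D$. An integration by parts turns the entropic term given there into $\ln\Delta(1)+\int_{\Delta(1)}^D\de t/G+S/G_0$, which equals the first two terms of Eq.~(\ref{Phi}).

The Franz-Parisi potential is proportional to $-\Phi(r)$, with $\Phi(r)=\min_x\Phi[r,x]$. A glass is a local maximum of $\Phi(r)$, and $\gamma_Y$ is the supremum of the strains at which a stable solution exists.
With $F(h)=\phi_D(h-\eta)$, stationarity with respect to $r$ and $D$ gives
\beq
\frac1{G_0}=\frac{\varphi_g}2\int\eee^h\,Q_S'F',\qquad\qquad \frac S{G_0^2}=\frac{\varphi_g}2\int\eee^h\,Q_SF'^2 .
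\label{SP}
\eeq
These are the two equations for $G(0)$ in Appendix~D of \cite{BU18}. They have the same form for any number of RSB steps.
In the RS case $G_0=D$, and the replicon is $\lambda_R=1-\frac{\varphi_g}2D^2\int\eee^hQ_SF''^2$.

\section{Derivation of a bound on the yield strain for a generic density and a generic RSB scheme}\label{sec:bound}

\subsection{The bound}
We introduce the Fisher information
\beq
I(S,\gamma)=\int\eee^h\,\frac{Q_S'^2}{Q_S},\qquad I_0(t)=I(t,0).
\eeq
In terms of it the dynamical line of \cite{BU18} is $1/\varphi_d(\beta_g)=\max_t\,tI_0(t)/2$.
We want to prove that every solution of the state following equations satisfies
\beq
\frac{\varphi_g}2\,S\,I(S,\gamma)\geq1,
\label{CS}
\eeq
and that for a non-increasing potential, hard spheres included, this implies
\beq
\gamma^2\leq2\left[\left(\frac{\varphi_g}{\varphi_d(\beta_g)}\right)^2-1\right].
\label{bound}
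\eeq

The Cauchy-Schwarz inequality gives $(\int\eee^hQ_S'F')^2\leq I\int\eee^hQ_SF'^2$.
When Eqs.~(\ref{SP}) are inserted, $G_0$ cancels and Eq.~(\ref{CS}) follows.
The function $F$, which carries all the dependence on $\beta$, $\eta$ and the RSB profile, has dropped out.
We borrow this step from high dimensional inference, where it is used to find the optimal loss function \cite{BBEY13,AG16}.
As in that context, the inequality can be saturated. If the Boltzmann factor of the slave system is replaced by $Q_0$, then $D=S$ and $F=\ln Q_S$ solve Eqs.~(\ref{SP}) whenever equality holds in Eq.~(\ref{CS}).

To obtain Eq.~(\ref{bound}), let $p=(\ln q_t)'$, which obeys $\partial_tp=\LL p+pp'$. Then
\beq
I_0'(t)=\int\eee^hq_t\left[4p\LL p+p'^2+2p^2p'\right]=-\int\eee^hq_t\,p'^2,
\label{dI}
\eeq
where we used $\int\eee^hq_t\,p\LL p=-\frac12\int\eee^hq_t(p^2+p')p'$.
For a non-increasing potential $p\geq0$, and one more integration by parts gives
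\beq
-\int\eee^hq_t\,pp'=\frac12\int\eee^hq_t\,(1+p)p^2\geq\frac{I_0}2 .
\eeq
The left hand side is at most $\sqrt{I_0|I_0'|}$, so that $I_0'\leq-I_0/4$.
Since $Q'^2/Q$ is jointly convex in $(Q,Q')$, we get
\beq
I(S,\gamma)\leq\int\DD\zeta\,I_0(S+\gamma^2\zeta^2)\leq I_0(S)\int\DD\zeta\,\eee^{-\gamma^2\zeta^2/4}=\frac{I_0(S)}{\sqrt{1+\gamma^2/2}} .
\label{Jensen}
\eeq
Together with Eq.~(\ref{CS}) and $SI_0(S)\leq2/\varphi_d$, this proves Eq.~(\ref{bound}).
Hence every RSB branch ends at a finite strain. The bound also applies to the shear jamming line of hard spheres \cite{UZ17}.

\subsection{The yield strain close to the dynamical transition}
We keep $v$ non-increasing, take $\eta=0$ and $\beta=\beta_g$, and let $\epsilon=\varphi_g/\varphi_d-1$ be small.
We make the two assumptions that characterize an ordinary dynamical transition.
The first is that $tI_0(t)$ has a unique and quadratic maximum at $\Delta_d$. Then $\frac{\varphi_d}2SI_0(S)=1-a\delta^2+O(\delta^3)$, with $\delta=S-\Delta_d$ and $a>0$.
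The second is that, at the transition, the RS form of the first of Eqs.~(\ref{SP}) is a non-singular equation for $D$.
We want to show that
\beq
\gamma_Y^2=\Delta_d\,\epsilon+O(\epsilon^2).
\label{neard}
\eeq

By Eqs.~(\ref{CS}) and (\ref{Jensen}), any solution has $\gamma^2=O(\epsilon)$ and $\delta^2=O(\epsilon)$.
We expand the first inequality of Eq.~(\ref{Jensen}) using $I_0'/I_0=-1/\Delta_d+O(\delta)$. Eq.~(\ref{CS}) becomes
\beq
\epsilon-\gamma^2/\Delta_d-a\delta^2+O(\epsilon|\delta|+\epsilon^2)\geq0 .
\label{normal}
\eeq
Maximizing over $\delta$ gives the upper bound in Eq.~(\ref{neard}), for any RSB scheme.

For the lower bound we construct a stable RS solution, $F=\ln q_D$.
At $D=S$ the first of Eqs.~(\ref{SP}) is violated by $O(\epsilon)$, so its solution has $D-S=O(\epsilon)$.
The remaining equation is $\frac{\varphi_g}2SR=1$, where $R=(\int\eee^hQ_S'F')^2/\int\eee^hQ_SF'^2$.
Up to $O(\gamma^4)$ we may replace $Q_S$ by $q_{S+\gamma^2}$, and then $R$ is maximal at $D=S+\gamma^2$.
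Therefore $R=I_0(S+\gamma^2)+O(\epsilon^2)$, and the RS equation is Eq.~(\ref{normal}) with the equality sign.
By Eq.~(\ref{dI}) the replicon is
\beq
\lambda_R=1+\frac{\varphi_d}2S^2I_0'(S)+O(\epsilon)=-2a\Delta_d\,\delta+O(\epsilon).
\eeq
If $\gamma^2\leq\Delta_d\epsilon-A\epsilon^2$ with $A$ large enough, the RS equation has a root with $-\delta/\epsilon$ large. This root has $\lambda_R>0$ and has not reached the spinodal. This proves Eq.~(\ref{neard}).

\section{The dense limit: exact solution for a generic interaction potential}\label{sec:dense}
We now consider any potential $v\not\equiv0$ that is bounded from below, vanishes at large $h$ and has a Lipschitz derivative, $|v''|\leq M$. Attractive parts are allowed.
At large density the dynamical temperature of such a potential grows as $\sqrt\varphi$.
After $d\to\infty$ we therefore take
\beq
\varphi_g\to\infty\qquad\textrm{at fixed}\qquad b_g=\beta_g\sqrt{\varphi_g},\quad b=\beta\sqrt\varphi,\quad\eta,\quad\gamma .
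\eeq

\subsection{The interaction term}
The integral form of Eq.~(\ref{PDE}) is $\phi_t=-\beta P_tv+\frac12\int_0^t\de s\,x(s)P_{t-s}(\phi_s'^2)$.
The interaction term of Eq.~(\ref{Phi}) is thus exactly
\beq
-\varphi\beta\int\eee^hv+\frac\varphi2\int_0^{2r}\de t\,x(t)\int\eee^h\phi_t'^2+\varphi_g\int\eee^h\,[Q_0(h)-1]\,\phi_{2r}(h-\eta).
\label{split}
\eeq
The first term is a constant.
In the other two we can replace $\phi_t$ by $-\beta P_tv$ and $Q_0-1$ by $-\beta_g\int\DD\zeta\,P_{\gamma^2\zeta^2}v$.
Appendix~\ref{app:error} shows that the error is $O(\varphi_g^{-1/2})$, uniformly over all RSB profiles.

On the transform $\tilde v(k)=\int\de h\,\eee^{(1/2+ik)h}v(h)$, the operator $P_t$ acts as multiplication by $\eee^{-\omega t/2}$, where $\omega=k^2+1/4$.
Using Plancherel's identity and dropping the constant, we obtain
\beq
\Phi[r,x]=\CC[r,x]+b\,b_g\,U(r),\qquad
\CC[r,x]=\ln2r+\int_0^{2r}\de t\left[\frac1{G}-\frac1t+\frac{b^2}2\,c(t)\,x(t)\right],
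\label{dense}
\eeq
with
\beq
c(t)=\int\frac{\de k}{2\pi}|\tilde v|^2\,\omega\,\eee^{-\omega t},\qquad
U(r)=\int\frac{\de k}{2\pi}|\tilde v|^2\,\frac{\cos(k\eta)\,\eee^{-\omega r}}{\sqrt{1+\omega\gamma^2}} .
\eeq
We will also need
\beq
C(t)=\int_t^\infty\de s\,c(s),\qquad \nu=-\frac{c'}c,\qquad g=\left(\frac{b^2|c'|}2\right)^{-1/2},\qquad\Psi=-U',\qquad\nu_\Psi=-\frac{\Psi'}\Psi .
\eeq
The function $\nu$ is an average of $\omega$ and is strictly decreasing, while $g$ is strictly increasing.
The dynamical transition is at $b_d^{-2}=\max_t\,tc(t)/2$.

With $q=1-t/2r$, the quantity $\CC-\ln2r$ is twice the Crisanti-Sommers functional \cite{CS92} of a spherical model with covariance $\frac{b^2}2C(2r(1-q))$. This functional also describes a particle in a Gaussian random potential \cite{FS07}.
A splitting like Eq.~(\ref{dense}) is known for temperature changes in spherical spin glasses \cite{BFP97,SCKLZ12}.
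What makes yielding solvable is that the strain appears only in $U$, while the RSB profile appears only in $\CC$.

\subsection{The optimal profile and the yielding surface}
The functional $\CC$ is strictly convex in $x$. Its minimizer is therefore unique and depends continuously on $r$.
Its first variation is $\int H\,\delta\mu$, where
\beq
H'(t)=\frac{b^2}2c(t)-\int_t^{2r}\frac{\de s}{G(s)^2},\qquad H''=\frac1{G^2}-\frac1{g^2}.
\label{H}
\eeq
By convexity, $\mu$ is the minimizer if and only if it is supported on the global minima of $H$. This is Talagrand's criterion \cite{Ta06}.
Since $H'(0^+)=-\infty$ and $H'(2r)>0$, the support lies inside $(0,2r)$, and on it $H'=0$ and $G\leq g$.
At $t=D$ these conditions read
\beq
S=\frac{b^2}2\,c(D)\,G_0^2,\qquad\lambda_0\equiv1-\frac{G_0^2}{g(D)^2}=1-S\nu(D)\geq0 .
\label{top}
\eeq
Here $\lambda_0$ is the replicon of the outermost level of the hierarchy of states.

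At the minimum only the explicit dependence on $r$ contributes to the derivative, so that $\de\CC/\de r=2/G_0$. Hence
\beq
\Phi'(r)=\frac2{G_0}\left[1-b_gJ(r)\right],\qquad J(r)=\frac b2\,G_0(r)\Psi(r)=\Psi(r)\sqrt{\frac S{2c(D)}} .
\label{J}
\eeq
The function $J$ vanishes at $r=0$ and at $r=\infty$, because $G_0\leq2r$ and $|\Psi|\leq c(0)\eee^{-r/4}$.
A glass therefore exists if and only if $b_g\max_rJ>1$, and it sits at an upward crossing of $b_gJ=1$.
The exact yielding surface is
\beq
\frac{T_g}{\sqrt{\varphi_g}}=\max_r\,J(r;b,\eta,\gamma).
\label{yield}
\eeq
In every phase the reduced stress is
\beq
\sigma=-\frac12\frac{\partial\Phi}{\partial\gamma}=\frac{b\,b_g\gamma}2\int\frac{\de k}{2\pi}|\tilde v|^2\,\frac{\omega\cos(k\eta)\,\eee^{-\omega r}}{(1+\omega\gamma^2)^{3/2}} .
\label{stress}
\eeq

\subsection{The stability of the normal glass under shear: the Gardner transition precedes yielding}\label{sec:order}
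We want to prove that $0<\gamma_G<\gamma_Y<\infty$ for $\eta=0$ and $b=b_g>b_d$, for every potential in our class.

An RS profile has $G=\min(t,D)$. Eq.~(\ref{top}) gives $2\,\de r/\de D=\lambda_0+2S/D$, and so
\beq
\frac{\de\ln J}{\de r}=\frac1{S+D\lambda_0/2}-\nu_\Psi(r).
\label{slopeRS}
\eeq
Let $w(t)=\frac{b^2}2c(t)-1/t$, so that $\lambda_0=D^2w'(D)$ and $S-D=D^2w(D)$.
For $t<D$ we have $H'(t)=w(t)-w(D)$. For $t>D$ we have $H''>0$ as soon as $\lambda_0\geq0$.
The RS profile is thus the exact minimizer whenever $w(t)\leq w(D)$ for all $t\leq D$.

Since $b>b_d$, the function $w$ is positive somewhere, and it is negative at small and at large $t$.
Let $\Delta_g=\inf\{t:w(t)>0\}$ and let $\Delta_G$ be the first local maximum of $w$ beyond $\Delta_g$.
For $\Delta_g\leq D\leq\Delta_G$ the RS profile is exact, so no discontinuous transition intervenes.
Just beyond $\Delta_G$ it has $\lambda_0<0$, and replica symmetry is broken. We call $r_G$ the value of $r$ at $D=\Delta_G$.

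On this branch $S\geq D$. Hence $r\geq D$ and $D\nu(D)\leq S\nu(D)=1-\lambda_0\leq1$.
Moreover $\nu_\Psi(r)\leq\nu(r)$, because the weight that defines $\nu_\Psi$ contains the extra decreasing factor $(1+\omega\gamma^2)^{-1/2}$. Therefore
\beq
\nu_\Psi(r)\left(S+\frac{D\lambda_0}2\right)\leq\nu(D)\left(S+\frac{D\lambda_0}2\right)\leq1-\frac{\lambda_0}2\leq1 .
\label{key}
\eeq
The first inequality is strict for $D>\Delta_g$. Thus $J$ increases along the whole branch, and its slope is still positive at $r_G$.

At $\gamma=0$ the equation $bJ=1$ is solved by $r=D=S=\Delta_g$.
At fixed $r$, the function $J$ decreases strictly to zero as $\gamma$ grows, and so does its maximum.
The state therefore moves continuously along the RS branch and reaches $r_G$ at a finite strain $\gamma_G>0$. The yield strain is finite as well.

It remains to show that the glass survives beyond $\gamma_G$.
The RS profiles are still admissible trial functions for $r>r_G$. So $\CC(r)\leq\CC_{\rm RS}(r)$, with equality at $r_G$.
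Since $\de\CC/\de r=b\Psi/J$, this means that
\beq
\int_{r_G}^r\de r'\,\Psi\left(\frac1J-\frac1{J_{\rm RS}}\right)\leq0 .
\label{trial}
\eeq
Just above $r_G$ we have $J_{\rm RS}>J(r_G)$. Hence $J$ must also exceed $J(r_G)$, at points arbitrarily close to $r_G$.
At $\gamma=\gamma_G$ we then have $b\max_rJ>1$, which proves $\gamma_Y>\gamma_G$.

\section{The phase diagram of dense Harmonic Soft Spheres}\label{sec:HSS}
For $v(h)=\frac12h^2\theta(-h)$ we have $|\tilde v|^2=\omega^{-3}$. With $y=\sqrt t/2$ this gives
\beq
|c'|=\erfc y,\qquad c=(2-t)\erfc y+2\sqrt{\frac t\pi}\,\eee^{-t/4},\qquad C=\left(6-2t+\frac{t^2}2\right)\erfc y+(6-t)\sqrt{\frac t\pi}\,\eee^{-t/4}.
\eeq
All decimal values below are evaluations of closed formulas of this kind.
Throughout this section the final state point lies below the dynamical line, $b>b_d$, while $b_g$, $\eta$ and $\gamma$ are arbitrary.
Appendix~\ref{app:HSS} proves the following four properties.
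\begin{itemize}
\item[(a)] $1/\nu(t)$ increases from $2$ to $4$. The product $t\nu(t)$ is increasing and equals one at $\Delta_d\simeq3.205$. This gives $b_d\simeq0.973$.
\item[(b)] $\Psi>0$ and $\nu_\Psi(r)\leq\nu(r)$ for all $\eta$ and $\gamma$. Moreover $\Psi$ decreases to zero with $|\eta|$.
\item[(c)] $g$ is strictly concave below $\Delta_*\simeq1.278$ and strictly convex above it.
\item[(d)] $g(t)<t$ exactly on an interval $(\Delta_G,\Delta_G')$, with $\Delta_G<\Delta_d$ and $\Delta_G'>6$. The point $\Delta_G$ decreases from $\Delta_d$ to $0$ as $b$ increases.
\end{itemize}
We have $\Delta_G<\Delta_*$ if and only if $b>b_*=\left[2/(\Delta_*^2|c'(\Delta_*)|)\right]^{1/2}\simeq1.70$.

\subsection{The phases beyond the Gardner point}\label{sec:phases}
We classify the profiles by counting sign changes of $H''$, as is done for spherical spin glasses \cite{Ta06,JT18}.
Suppose that the support of $\mu$ has a gap $(t_1,t_2)$. There $G$ coincides with an affine function $\ell$, whose slope we call $m$.
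The function $H$ has equal minima at $t_1$ and $t_2$. So $H''$, and hence $g-\ell$, takes the signs $+,-,+$ in this order inside the gap.
By (c), the local minimum of $g-\ell$ lies in the convex region, and beyond it $g-\ell$ increases forever.
Since $G\leq\ell$, we get $H''>0$ for all $t\geq t_2$.
Hence $t_2=D$ and $\lambda_0>0$, and there is at most one gap.

The rest of the support is either a point or an interval on which $G=g$. Since $G$ is concave, such an interval lies below $\Delta_*$.
The profile is therefore of one of four types: RS, continuous fullRSB, 1RSB, or continuous with one additional step. The last is the 1-fullRSB solution of \cite{CL04}.

If $H''(t_1)=0$, the sign pattern also requires $t_1<\Delta_*$ and $g'(t_1)>m$.
But $g(t_1)=G(t_1)\leq t_1$ implies $t_1\geq\Delta_G$.
So for $b\leq b_*$ the only broken phase is 1RSB, and both of its replicons are strictly positive.

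For $D\leq\Delta_G$ the function $w$ is increasing, and the solution is RS.
For $b>b_*$ this branch is followed by the continuous solution
\beq
G(t)=\min\{t,g(t),g(D)\},\qquad S=1/\nu(D),\qquad\Delta_G\leq D\leq\Delta_* .
\label{full}
\eeq
Indeed this $G$ is concave, $H'$ vanishes on $[\Delta_G,D]$, and $H''>0$ elsewhere. On this branch $J=j(D)$, where
\beq
j(D)=\frac{\Psi(\bar r(D))}{\sqrt{2\erfc(\sqrt D/2)}},\qquad\bar r(D)=\frac12\left[D+\frac1{\nu(D)}\right].
\label{j}
\eeq
Let $D_c=\max(\Delta_G,\Delta_*)$. The two branches cover exactly the range $r\leq r_c=\bar r(D_c)$. For every $b>b_d$ we have $J(r_G)=j(\Delta_G)$ and $J(r_c)=j(D_c)$.

For $r>r_c$ the profile has a step, until it becomes RS again at a larger value $r_K$ (see Appendix~\ref{app:step}). In both cases $\lambda_0>0$.
Let $G_1=\min\{t_1,g(t_1)\}$ and $\rho=G_0/G_1$. The conditions $H'(t_1)=H'(D)=0$ and $H(t_1)=H(D)$ give
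\beq
\frac{b^2}2\left[c(t_1)-c(D)\right]=\frac{D-t_1}{G_0G_1},\qquad
\frac{\rho\ln\rho-\rho+1}{(\rho-1)^2}=\frac{C(t_1)-C(D)-(D-t_1)c(D)}{(D-t_1)\left[c(t_1)-c(D)\right]} .
\label{step}
\eeq
These equations fix $t_1$ and $G_0$ as functions of $D$, and Eq.~(\ref{top}) then gives $r$. This completes the solution.

We now want to prove that $J$ is strictly increasing on $(0,r_c]$ and that $\max_rJ>J(r_c)$.
On the RS branch with $S\geq D$, Eq.~(\ref{key}) applies thanks to (b).
If $S<D$, then $S<r<D<\Delta_d$, and (a) gives $\alpha\equiv r\nu(r)<D\nu(D)<1$. Therefore
\beq
\nu_\Psi\left(S+\frac{D\lambda_0}2\right)\leq\nu(r)\left[r+\frac S2\big(1-D\nu(D)\big)\right]\leq\frac{\alpha(3-\alpha)}2<1 .
\eeq
Along the curve $r=\bar r(D)$, Eq.~(\ref{J}) with $S=1/\nu(D)$ gives
\beq
\frac{\de\ln j}{\de r}=\nu(D)-\nu_\Psi(r)>0\qquad\textrm{for }D<\Delta_d,
\label{slopefull}
\eeq
because there $r>D$. This proves the first claim.

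For $b\leq b_*$ the second claim follows from Eq.~(\ref{trial}).
For $b>b_*$ we use Eq.~(\ref{full}) as a trial profile, with $g$ replaced by its tangent beyond $\Delta_*$.
This replacement changes $\CC$ by $O((r-r_c)^3)$, so that $\int_{r_c}^r\de r'\,\Psi\,(1/J-1/j)\leq O((r-r_c)^3)$.
If $J$ never exceeded $J(r_c)$, Eq.~(\ref{slopefull}) would make the left hand side at least of order $(r-r_c)^2$, which is a contradiction.

We conclude that below the dynamical line the yielding surface lies strictly beyond the Gardner surface, for any combination of temperature, compression and strain. It also lies strictly beyond the continuous fullRSB phase. The result is summarized in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{l|l}
\hline
Range of $1/b_g=T_g/\sqrt{\varphi_g}$ & State of the glass\\ \hline
below $j(\Delta_G)$ & normal glass\\
from $j(\Delta_G)$ to $j(D_c)$ & continuous fullRSB, marginal (present only if $b>b_*$)\\
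from $j(D_c)$ to $\max_rJ$ & $\lambda_0>0$; at $\eta=0$ always 1RSB or 1-fullRSB\\
above $\max_rJ$ & no glassy solution\\ \hline
\end{tabular}
\caption{The phase diagram of dense Harmonic Soft Spheres for $b>b_d$. The functions $j$ and $J$ depend on $\eta$ and $\gamma$ through $\Psi$.}
\label{tab}
\end{table}

\subsection{Perturbation I: Cooling}
Here $\eta=\gamma=0$ and $\Psi=c$.
As the final temperature goes from $T_d$ to zero, $j(\Delta_G)$ decreases from $1/b_d$ to $j(0)=c(1)/\sqrt2$.
A glass therefore has a Gardner transition at positive temperature if and only if
\beq
\frac{T_g}{T_d}>\frac{b_d}{\sqrt2}\left[\erfc\frac12+\frac{2\,\eee^{-1/4}}{\sqrt\pi}\right]\simeq0.935 .
\eeq
The transition leads to the continuous phase if $T_g/T_d<b_d\,j(\Delta_*)\simeq0.992$, and to a non-marginal 1RSB phase otherwise.
The same three regimes were found numerically at $\varphi_g=13$ in \cite{SBZ19}.
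Since the function $j$ does not depend on $b$, a glass that enters the continuous phase stays in it down to $T=0$, at constant $r$ and $D$.

The RS solution can be lost upon cooling, and this is usually regarded as an artifact of the ansatz \cite{SBZ19}. Close to $T_d$ it is not. Indeed $c$ is strictly log-convex, so that
\beq
J^2=\frac{S\,c(r)^2}{2c(D)}\leq\frac{S\,c(S)}2\leq\frac1{b_d^2}.
\eeq
Equality requires $r=D=S=\Delta_d$, and hence $\lambda_0=0$. This is impossible because $\Delta_d>r_c$.
Thus for each $T<T_d$, glasses formed close enough to $T_d$ have no static continuation to $T$, whatever the RSB scheme.
Mixed $p$-spin models behave in the same way \cite{SCKLZ12}.

\subsection{Perturbation II: Compression}
Here $\gamma=0$ and $\beta=\beta_g$, so that $b=b_g\eee^{\eta/2}$.
By (b), (d) and Eq.~(\ref{slopefull}), $j(\Delta_G)$ decreases monotonically to zero with $\eta$.
Every glass, however stable, thus has exactly one Gardner point.

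From $G_0\leq g(D)\leq g(2r)$ we also get $J^2\leq\Psi(r)^2/(2|c'(2r)|)$.
The right hand side is $O(r^{-1/2})$ at large $r$, uniformly in $\eta$, and it tends to zero with $\eta$ on bounded intervals of $r$.
Hence $\max_rJ\to0$. The glass is lost at a finite compression, strictly beyond its Gardner point.

\subsection{Perturbation III: Shearing}
Here $\eta=0$, and we start with $b=b_g$. The Gardner strain is the solution of $b\,j(\Delta_G)=1$.
Appendix~\ref{app:step} shows that at $\eta=0$ all the maxima of $J$ lie in $(r_c,r_K)$. The glass therefore always yields with a step in $\Delta(x)$.
There are two regimes, separated by $T_g/T_d=b_d/b_*\simeq0.573$.
\begin{itemize}
\item Less stable glasses enter a 1RSB phase at $\gamma_G$ and yield in it. They are marginal at no strain between $\gamma_G$ and $\gamma_Y$.
\item More stable glasses enter the continuous phase at $\gamma_G$. They develop a step when $b\,j(\Delta_*)=1$, and they yield at a strictly larger strain.
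\end{itemize}

For deep glasses, $b_g\to\infty$, all these strains are proportional to $b_g$. In this limit $\gamma\Psi\to\psi$, where
\beq
\psi(r)=\int\frac{\de k}{2\pi}\frac{\eee^{-\omega r}}{\omega^{5/2}}=\frac{4r}{3\pi}\,\eee^{-r/8}\left[K_1-\frac r4(K_1-K_0)\right]
\eeq
and the Bessel functions are evaluated at $r/8$.
The Gardner point and the RS spinodal, which both have $D\to0$, are at
\beq
\frac{\gamma_G}{b_g}\to\frac{\psi(1)}{\sqrt2}\simeq1.70,\qquad\frac{\gamma_Y^{\rm RS}}{b_g}\to\max_r\,\psi(r)\sqrt{\frac r2}\simeq1.77,
\eeq
with the maximum at $r\simeq1.57$.
The true yield strain is larger than the strain at which the continuous phase ends, where $r=\bar r(\Delta_*)\simeq2.093$.
It is bounded from above by the Cauchy-Schwarz inequality $\gamma^2\Psi(r)^2\leq c(D)C(S)$. As $b_g\to\infty$ we find
\beq
1.84\simeq\frac{\psi(\bar r(\Delta_*))}{\sqrt{2|c'(\Delta_*)|}}\leq\frac{\gamma_Y}{b_g}\leq\max_S\sqrt{\frac{S\,C(S)}2}\simeq1.90 .
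\eeq
RSB therefore delays yielding. It at least doubles, approximately, the interval of strains between $\gamma_G$ and the loss of the solution.

Finally we consider the critical behavior.
Appendix~\ref{app:step} shows that, for each $b>b_d$ and for all but countably many values of $b_g$, the maximum of $J$ at the yielding point is analytic and quadratic.
We have $\partial_\gamma J<0$, and Eq.~(\ref{stress}) gives $\partial_r\sigma<0$. Expanding $b_gJ=1$ we obtain
\beq
r_Y-r\propto(\gamma_Y-\gamma)^{1/2},\qquad\sigma-\sigma_Y\propto(\gamma_Y-\gamma)^{1/2},\qquad-\Phi''(r)\propto(\gamma_Y-\gamma)^{1/2},
\eeq
with positive prefactors.
The stress thus goes through an overshoot and reaches $\sigma_Y$ with an infinite negative slope. The mean field exponents are those of an ordinary spinodal.

\section{Conclusions}
We have followed glasses beyond the Gardner transition, up to the point where they are lost, without assuming a form of RSB.
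For repulsive potentials the yield strain is finite at every density. It obeys Eq.~(\ref{bound}), and close to the dynamical line it is given by Eq.~(\ref{neard}).
At large density the whole yielding surface is given by Eq.~(\ref{yield}).
Two lessons follow from this limit.
(1) The Gardner transition that precedes yielding under shear does not depend on the choice of the potential.
(2) For Harmonic Soft Spheres, full marginality does not persist up to yielding, since the outermost level of the hierarchy becomes stable again before the glass fails.

Some questions remain open.
At finite density and far from the dynamical line we have a bound on $\gamma_Y$ but not its value.
We have not proved that $J$ has a single maximum. A second one would add a jump between two glasses before the final yielding, as found for attractive potentials \cite{AUZ18}.
Our treatment is also static and does not include fluctuations around mean field.

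\appendix
\section{Control of the error in the dense limit}\label{app:error}
Let $p=\phi_t'$. It obeys $\partial_tp=\LL p+xpp'$, and its derivative obeys $\partial_tp'=\LL p'+xpp''+xp'^2$.
Since $0\leq x\leq1$, the maximum principle gives $|p'|\leq\beta M/(1-\beta Mt)\leq2\beta M$ for $\beta Mt\leq1/2$.
We insert this bound in $p_t=-\beta P_tv'+\int_0^t\de s\,x(s)P_{t-s}(p_sp_s')$ and iterate. The result is
\beq
|\phi_t'+\beta P_tv'|\leq\beta\left(\eee^{2\beta Mt}-1\right)P_t|v'| .
\eeq
The functions $v$ and $v'$ belong to every $L^n(\eee^h\de h)$ with $1\leq n<\infty$, and $P_t$ is a contraction on these spaces.
Hence $\phi_t'=-\beta P_tv'+O(\beta^2)$ and $\phi_t=-\beta P_tv+O(\beta^2)$ in $L^2$.
Since $v$ is bounded from below, we also have $\eee^{-\beta_gv}-1=-\beta_gv+O(\beta_g^2)$ in $L^2$.
The error in Eq.~(\ref{split}) is thus $\varphi_g$ times a cubic term in $(\beta,\beta_g)$, which is $O(\varphi_g^{-1/2})$.
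This estimate is uniform in $x$, in $\gamma$, and in $r$ and $\eta$ on bounded intervals.
It therefore holds also for $\Phi(r)=\min_x\Phi[r,x]$.

\section{Properties of the harmonic potential}\label{app:HSS}
The functions $\omega^{-2}$ and $\omega^{-1}$ are the Fourier transforms of $(2+|u|)\eee^{-|u|/2}$ and $\eee^{-|u|/2}$. At $\gamma=0$ we thus have
\beq
\Psi(r)=\frac{\eee^{-r/4}}{\sqrt{4\pi r}}\int\de u\,\eee^{-(u-\eta)^2/4r}\,(2+|u|)\,\eee^{-|u|/2},
\eeq
and $-\Psi'$ is the same integral without the factor $2+|u|$.
As a convolution of positive, even and unimodal functions, $\Psi$ is positive and decreases to zero with $|\eta|$.
Moreover $1/\nu_\Psi=2+\langle u\rangle$, where the average is over $u>0$ with weight $\eee^{-u/2-u^2/4r}\cosh(u\eta/2r)$.

Multiplying a weight by an increasing function raises the mean.
At $\eta=0$ this shows that $\langle u\rangle$ grows with $r$ from $0$ to $2$. After setting $u=\sqrt r\,z$, it also shows that $\langle u\rangle/\sqrt r$ decreases. This proves (a), and it gives $2<\Delta_d<4$.
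The factor $\cosh$ raises $\langle u\rangle$, and a strain averages $\Psi$ over the shifts $r\to r+\gamma^2\zeta^2/2$. This proves (b).

The sign of $g''$ is that of $3c''^2-2c'c'''$, which is the sign of
\beq
N(y)=\frac{3y\,\eee^{-y^2}}{1+2y^2}-\sqrt\pi\erfc y,\qquad N'(y)=\eee^{-y^2}\,\frac{5-4y^2-4y^4}{(1+2y^2)^2}.
\eeq
The function $N$ starts at $-\sqrt\pi$, increases to a single maximum and then decreases to zero. It therefore has exactly one zero, at $y\simeq0.565$. This proves (c).

Finally, $g<t$ is equivalent to $t^2|c'|>2/b^2$, and
\beq
\frac{\de\ln(t^2|c'|)}{\de\ln t}=\frac14\left[10-t-\frac1{\nu(t)}\right].
\eeq
By (a) the right hand side is decreasing and vanishes at some $t>6$. Since $\Delta_d^2|c'(\Delta_d)|=2/b_d^2$, property (d) follows.

\section{The phases with a step and the nature of the spinodal}\label{app:step}
\emph{The return to replica symmetry.}
An RS profile is optimal if and only if $W_t(D)=\int_t^D\de s\,[w(s)-w(D)]\leq0$ for all $t<D$.
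This fails for $\Delta_G<D\leq\Delta_G'$, where $w$ decreases.
For $D>\Delta_G'$ we have $\lambda_0>0$, and every $W_t(D)$ decreases with $D$. The remaining RS region is therefore a half line $r\geq r_K$.
In it $D>16$, because
\beq
W_4(16)=\frac{b^2}2\left[C(4)-C(16)-12\,c(16)\right]-\ln4+\frac34\simeq0.752\,b^2-0.636>0\qquad\textrm{for }b>b_d .
\eeq

\emph{Regularity on $(r_c,r_K)$.}
Eqs.~(\ref{step}) state that $\int_{t_1}^D\de t\,H''\chi=0$ for every affine function $\chi$.
We differentiate with respect to $D$ and denote this derivative by a dot.
Continuity of $G$ gives $\dot\ell(t_1)=\mu_1\dot t_1$, where $\mu_1=G'(t_1^-)-m$ is positive by Sec.~\ref{sec:phases}. We obtain
\beq
B(\dot\ell,\chi)\equiv2\int_{t_1}^D\de t\,\frac{\dot\ell\,\chi}{G^3}+\frac{H''(t_1)}{\mu_1}\,\dot\ell(t_1)\chi(t_1)=H''(D)\,\chi(D).
\eeq
The form $B$ is positive definite, so the implicit function theorem applies.
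With $\Theta=\max_\chi\chi(D)^2/B(\chi,\chi)$ we get $\dot G_0=m+\lambda_0\Theta/G_0^2$.
Eq.~(\ref{top}) gives $2\,\de r=\lambda_0\,\de D+2S\,\de\ln G_0$, and hence
\beq
\frac{\de r}{\de\ln G_0}=S+\frac{\lambda_0G_0}{2\left(m+\lambda_0\Theta/G_0^2\right)} .
\label{slopestep}
\eeq
Thus $G_0(r)$ is analytic, except at the isolated points where $t_1$ crosses $\Delta_G$.

\emph{Location of the maxima at $\eta=0$.}
In the phases with a step we have $t_1<\Delta_d$. For 1-fullRSB this follows from $t_1<\Delta_*$. For 1RSB we have $g(t_1)\geq t_1$, while $g<t$ somewhere in the gap, so that $t_1\leq\Delta_G$.
As $r\to r_K^-$, it follows that $m\to1$, that $G(t)\to t$ on the gap, and that $t_1/D<2/9$. Now
\beq
\min_s\int_{2/9}^1\frac{\de u}{u^3}\left[1+s(1-u)\right]^2=\frac{77}8-\frac{(49/8)^2}{21/8+\ln(9/2)}\simeq0.54>\frac12,
\eeq
so that $\Theta<D^2$ in this limit.
By Eqs.~(\ref{slopestep}) and (\ref{slopeRS}), both at $r_K^-$ and for $r\geq r_K$ we have
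\beq
\frac{\de r}{\de\ln G_0}\geq S+\frac{\lambda_0D}4>\frac{1-\lambda_0}{\nu(D)}+4\lambda_0>\frac1{\nu(D)} .
\eeq
On the other hand, $\eee^{2\omega}(1+\omega\gamma^2)^{-1/2}$ is increasing for $\omega\geq1/4$, which implies $\nu_\Psi(r)\geq\nu(r+2)$.
Since $S<4$ and $D>16$ we have $r+2<D$, and so $\nu_\Psi(r)>\nu(D)$.
Hence $J$ is strictly decreasing there, and all its maxima lie in $(r_c,r_K)$.

\emph{Non-degeneracy.}
The stationary points of $J$ solve $\de\ln G_0/\de r=\nu_\Psi(r,\gamma)$, where the left hand side does not depend on $\gamma$.
For $\gamma>0$, the derivative $\partial_\gamma\nu_\Psi$ is the covariance of $\omega$ with the decreasing function $-\omega\gamma/(1+\omega\gamma^2)$. It is therefore strictly negative.
The stationary points thus form a graph $\gamma=\Gamma(r)$, which is analytic wherever $G_0$ is. Such a point is degenerate only if $\Gamma'(r)=0$.
An analytic function has countably many critical values.
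So at fixed $b$, for all but countably many $\gamma$, every maximum of $J$ is analytic and quadratic.
Eq.~(\ref{yield}) associates a single $b_g$ with each $\gamma_Y$, so the exceptional values of $b_g$ are countable too.

\end{document}
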